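\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\ham}{\mathfrak{h}}
\newcommand{\ly}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Dynamical bounds for rough quasiperiodic potentials from the Thouless formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Jitomirskaya and Mavi that derive transport bounds from positive Lyapunov exponents for one-frequency operators with piecewise H\"older potentials. At a moderate distance from the real axis, finite volume determinants are estimated for all phases at once by comparison with a single periodic matrix. Convexity in the logarithm of that distance then carries the estimate down to any polynomially small distance. No cocycle estimates or transport criteria are used.
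\end{abstract}

\section{Introduction}

Let $\bbT=\bbR/\bbZ$, let $\omega$ be irrational and let $f:\bbT\to\bbR$ be bounded. This note concerns the spreading of wave packets under the operators
\begin{equation}\label{op}
 \ham_\theta u(m)=u(m-1)+u(m+1)+f(\theta+m\omega)u(m),\qquad \theta\in\bbT,
\end{equation}
on $\ell^2(\bbZ)$. For the initial states $\delta_0$ and $\delta_1$ put
\[
 \psi_k(m,t)=(e^{-it\ham_\theta}\delta_k)(m),\qquad
 a(m,t)=\frac12\sum_{k=0,1}|\psi_k(m,t)|^2,
\]
and let $a_T(m)=\frac2T\int_0^\infty e^{-2t/T}a(m,t)\,dt$. The motion of the whole packet is measured by the moments
\[
 \langle|X|^p(t)\rangle=\sum_m(1+|m|)^pa(m,t),\qquad
 \langle|X|^p_T\rangle=\sum_m(1+|m|)^pa_T(m),
\]
where $p>0$, and by their growth exponents
\[
 \beta^+(p)=\limsup_{t\to\infty}\frac{\ln\langle|X|^p(t)\rangle}{p\ln t},\qquad
 \beta^-(p)=\liminf_{T\to\infty}\frac{\ln\langle|X|^p_T\rangle}{p\ln T}.
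\]
The motion of its slowest part is measured by $P_T(L)=\sum_{|m|\le L}a_T(m)$ and
\[
 \overline\xi=\lim_{\delta\to0}\limsup_{T\to\infty}
 \frac{\ln\inf\{L\ge1:P_T(L)>\delta\}}{\ln T}.
\]
Replacing $\limsup$ by $\liminf$ defines $\underline\xi$. All four exponents are nonnegative.

Damanik and Tcheremchantsev \cite{DT07,DT08} showed that positive Lyapunov exponents force $\beta^\pm$ to vanish for trigonometric polynomials $f$, with an arithmetic condition on $\omega$ in the case of $\beta^+$. Some such condition is necessary \cite{JZ}. Jitomirskaya and Mavi \cite{JM} reached piecewise H\"older $f$. They extend Furman's uniform upper bound \cite{F} to discontinuous cocycles, approximate $f$ by Fej\'er means to find an interval of phases with large transfer matrices, wait for the orbit to enter this interval, and apply the transport criteria of \cite{KKL,DT07,DT08}. Han and Jitomirskaya \cite{HJ} removed the trigonometric approximation from this scheme and extended it to much more general base dynamics. For smoother potentials, large deviation theorems give logarithmic bounds; see \cite{JP,SS}. Our purpose is to prove the two main theorems of \cite{JM} by a different and more elementary route.

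Following \cite{JM}, we call $f$ \emph{piecewise H\"older} if there are a finite set $J\subset\bbT$, an exponent $\gamma\in(0,1]$ and a constant $C$ such that
\begin{equation}\label{holder}
 |f(x+h)-f(x)|\le Ch^\gamma\quad\text{whenever }0<h<\dist(x,J).
\end{equation}
The Lyapunov exponent at $z\in\bbC$ is
\[
 \ly(z)=\lim_{n\to\infty}\frac1n\int_\bbT\ln\Bigl\|\prod_{j=n}^{1}
 \begin{pmatrix}z-f(\theta+j\omega)&-1\\1&0\end{pmatrix}\Bigr\|\,d\theta .
\]
Let $q_j$ be the denominators of the continued fraction approximants of $\omega$. We call $\omega$ \emph{Diophantine} if, for some $\kappa>0$,
\begin{equation}\label{DC}
 q_{j+1}<q_j^{1+\kappa}\quad\text{for all large }j.
\end{equation}
Let $\mu_\theta$ be the spectral measure of $\ham_\theta$ and $\delta_0$, and let $N=\int\mu_\theta\,d\theta$ be the density of states measure. The spectral measure of $\ham_\theta$ and $\delta_1$ is $\mu_{\theta+\omega}$, and we set $\nu_\theta=\frac12(\mu_\theta+\mu_{\theta+\omega})$.

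\begin{theorem}\label{part}
Let $f$ be piecewise H\"older and $\omega$ irrational. Assume that $\ly>0$ on a Borel set $U\subset\bbR$ with $N(U)>0$.
\begin{enumerate}
\item $\underline\xi=0$ for almost every $\theta$.
\item For Diophantine $\omega$, also $\overline\xi=0$ for almost every $\theta$.
\item For each $\zeta>0$ there is a sequence of times $T\to\infty$ along which
\begin{equation}\label{mass}
 \liminf P_T(T^\zeta)\ge\nu_\theta(U)\quad\text{for every }\theta.
\end{equation}
For Diophantine $\omega$, \eqref{mass} holds as $T\to\infty$ through all real values.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 3 is stated in \cite{JM} as $P_T(T^\zeta)>C\mu_\theta(U)$ with a universal $C>0$. Since $P_T>0$ and $\nu_\theta\ge\frac12\mu_\theta$, \eqref{mass} gives this for large $T$ with any $C<\frac12$. As in \cite{JM}, parts 1 and 2 hold at every $\theta$ with $\nu_\theta(U)>0$.
\end{remark}

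\begin{theorem}\label{total}
Let $f$ be piecewise H\"older and $\omega$ irrational. Assume that $\ly$ is continuous and positive on $\bbR$. Then for every $\theta\in\bbT$ and $p>0$:
\begin{enumerate}
\item $\beta^-(p)=0$;
\item for Diophantine $\omega$, also $\beta^+(p)=0$.
\end{enumerate}
\end{theorem}

Both theorems come from one lower bound on determinants. To follow the evolution up to time $T$ on the length scale $q\approx T^\zeta$, one needs energies $E+iy$ with $y\approx q^{-1/\zeta}$. A crude perturbation argument shows that the normalized logarithm of the determinant is close to $\ly(E+iy)$ for \emph{every} phase, but only when $y\gg q^{-\gamma}$. This logarithm, however, is a convex function of $\ln y$. It is close to $\ly(E)$ at both $y=q^{-\gamma/3}$ and $y=q^{-2\gamma/3}$, so it cannot fall much below $\ly(E)$ at $y=q^{-A}$ for any fixed $A$. There is thus no set of good phases to construct or to visit.

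The perturbation step is closest to the work of Jitomirskaya and Kachkovskiy \cite{JK1,JK2} on monotone potentials. They compare eigenvalue counting functions at different phases by cyclically rearranging a box of length $q$, cut longer boxes into such pieces, and pass to determinants by the Thouless formula. We adapt these devices in Lemma \ref{compare}. In their setting, eigenvalues close to $E$ are controlled through the monotonicity of $f$. Here this is done by convexity, of the classical kind found in Hadamard's three circles theorem. The passage from resolvents at distance $1/T$ from the real axis to dynamics is standard, see \cite{KKL,DT07,DT08}, and we include the few lines that we need.

Section \ref{key} states the determinant bound and deduces the theorems from it. Section \ref{rough} contains the linear algebra, and Section \ref{proofs} proves the bound.

\section{Key lemmas}\label{key}

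Write $\ham_\theta^I$ for the restriction of $\ham_\theta$ to an interval $I\subset\bbZ$. All these operators have spectrum in $[-B,B]$, where $B=2+\|f\|_\infty$. For $z=E+iy$ with $y>0$ put
\[
 \ly_n(\theta,z)=\frac1n\ln\bigl|\det(\ham_\theta^{[1,n]}-z)\bigr|,\qquad
 G(m,k;z)=\bigl((\ham_\theta-z)^{-1}\delta_k\bigr)(m).
\]
We quote two textbook facts, valid for every bounded ergodic potential (\cite{AS,CS}; see \cite[Chapter 9]{CFKS}). First, for almost every $\theta$ the normalized eigenvalue counting measures of $\ham_\theta^{[1,n]}$ converge weakly to $N$. Second, the Thouless formula holds:
\begin{equation}\label{thouless}
 \ly(z)=\int\ln|z-x|\,dN(x),\qquad z\in\bbC.
\end{equation}
Together they give, for $y>0$,
\begin{equation}\label{limit}
 \lim_{n\to\infty}\ly_n(\theta,E+iy)=\ly(E+iy)\quad\text{for almost every }\theta.
\end{equation}

From now on $f$ is piecewise H\"older, and a \emph{denominator} is any $q=q_j\ge3$. For $K\subset\bbR$ let $K_q=\{E\in\bbR:\dist(E,K)\le1/q\}$.

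\begin{proposition}\label{main}
Let $K\subset\bbR$ be a nonempty compact set such that the restriction $\ly|_K$ is continuous and positive, and let $c=\frac12\min_K\ly$. Fix $A\ge1$. Then for every sufficiently large denominator $q$,
\[
 \ly_n(\theta,E+iy)\ge c
\]
for all $\theta\in\bbT$, all positive multiples $n$ of $q$, all $E\in K_q$ and all $y\ge q^{-A}$.
\end{proposition}

The proposition is obtained by convexity from the following estimate.

\begin{lemma}\label{compare}
There is a constant $C_f$ such that for every denominator $q$, every positive multiple $n$ of $q$, and all $\theta\in\bbT$, $E\in\bbR$, $y>0$,
\[
 |\ly_n(\theta,E+iy)-\ly(E+iy)|\le C_f\,q^{-\gamma}/y .
\]
\end{lemma}

Large determinants make the Green function small.

\begin{lemma}\label{green}
If the interval $[l+1,l+n]$ lies strictly between the sites $k$ and $m$, then
\[
 |G(m,k;E+iy)|\le y^{-2}\exp\bigl(-n\,\ly_n(\theta+l\omega,E+iy)\bigr).
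\]
\end{lemma}

We postpone these three proofs and prepare to derive the theorems.

\medskip\noindent\textbf{Decay of the Green function.}
Let $k\in\{0,1\}$ and $|m|\ge4q$. At least $|m|-2$ sites lie strictly between $k$ and $m$. So Lemma \ref{green} applies with a multiple $n$ of $q$ satisfying $n\ge|m|-q-1\ge|m|/2$. In the setting of Proposition \ref{main} we obtain
\begin{equation}\label{decay}
 |G(m,k;E+iy)|\le y^{-2}e^{-c|m|/2}\qquad(E\in K_q,\ y\ge q^{-A}).
\end{equation}
This controls the dynamics through the identity
\begin{equation}\label{fourier}
 \int_0^\infty e^{iEt}e^{-yt}\psi_k(m,t)\,dt=-i\,G(m,k;E+iy),
\end{equation}
which is immediate from the spectral theorem.

\medskip\noindent\textbf{Choice of scales.}
Fix $\zeta\in(0,1)$. If $\omega$ is Diophantine, let $\cT=[1,\infty)$. Otherwise let $\cT=\{(4q_j)^{1/\zeta}:j\ge1\}$ and $\kappa=0$. To each large $T\in\cT$ attach the largest denominator $q$ with $4q\le T^\zeta$. In both cases $T^\zeta\le4q^{1+\kappa}$. Hence, with $A=(2+\kappa)/\zeta$, for large $T\in\cT$ we have
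\begin{equation}\label{scales}
 4q\le T^\zeta,\qquad 2T\le q^A .
\end{equation}
In particular $q\to\infty$ and $T/q\to\infty$, and \eqref{decay} is available at $y=1/T$ and $y=1/(2T)$.

\begin{proof}[Proof of Theorem \ref{part}]
We start with part 3. Since $P_T(L)$ increases with $L$, we may assume $\zeta<1$. Fix $\theta$, and let $K\subset U$ be a nonempty compact set with $\ly|_K$ continuous. Plancherel's theorem applied to \eqref{fourier} gives
\[
 a_T(m)=\frac1{2\pi T}\sum_{k=0,1}\int_\bbR|G(m,k;E+i/T)|^2\,dE .
\]
Sum this over $|m|<4q$ and keep only the energies $E\in K_q$. By \eqref{decay} and \eqref{scales}, adding the terms with $|m|\ge4q$ changes the result by $O(T^3e^{-4cq})=o(1)$. Therefore, as $T\to\infty$ in $\cT$,
\begin{align*}
 P_T(T^\zeta)&\ge\frac1{2\pi T}\sum_{k=0,1}\int_{K_q}\|(\ham_\theta-E-i/T)^{-1}\delta_k\|^2\,dE-o(1)\\
 &=\int\Bigl(\frac1\pi\int_{K_q}\frac{T^{-1}\,dE}{(x-E)^2+T^{-2}}\Bigr)\,d\nu_\theta(x)-o(1)\\
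 &\ge\frac2\pi\arctan(T/q)\,\nu_\theta(K)-o(1).
\end{align*}
The last step uses $[x-1/q,x+1/q]\subset K_q$ for $x\in K$. The right side tends to $\nu_\theta(K)$. By Lusin's theorem, $K$ can be chosen with $\nu_\theta(K)$ arbitrarily close to $\nu_\theta(U)$. This proves \eqref{mass} along $\cT$.

If $0<\delta<\nu_\theta(U)$, then \eqref{mass} shows that $\inf\{L\ge1:P_T(L)>\delta\}\le T^\zeta$ for large $T\in\cT$. As $\zeta$ is arbitrary, the conclusions of parts 1 and 2 hold whenever $\nu_\theta(U)>0$. The pair $\delta_0,\delta_1$ is cyclic for $\ham_\theta$, so $\nu_\theta(U)>0$ exactly when the spectral projection $\mathbf 1_U(\ham_\theta)$ is nonzero. This condition is invariant under $\theta\mapsto\theta+\omega$, because $\ham_{\theta+\omega}$ is unitarily equivalent to $\ham_\theta$. It holds on a set of positive measure, because $\int\nu_\theta(U)\,d\theta=N(U)>0$. By ergodicity it holds almost everywhere.
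\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Take $K=[-B-2,B+2]$, a large $T\in\cT$, and $y=1/(2T)$. Let $k\in\{0,1\}$ and $|m|\ge4q$. For $E\in K$ we have \eqref{decay}. For $E\notin K$, trivially $\ly_n(\cdot,E+iy)\ge\ln(|E|-B)\ge\ln2$, so Lemma \ref{green} gives $|G(m,k;E+iy)|\le y^{-2}(|E|-B)^{-|m|/2}$. Hence, with $b=\min(c,\ln2)$,
\[
 \int_\bbR|G(m,k;E+iy)|\,dE\le CT^2e^{-b|m|/2},
\]
where $C$ depends only on $B$. Fourier inversion in \eqref{fourier} bounds the continuous function $e^{-yt}|\psi_k(m,t)|$, $t\ge0$, by $1/(2\pi)$ times this integral. Thus
\[
 a(m,t)\le C^2T^4e^{t/T}e^{-b|m|}\qquad(t\ge0,\ |m|\ge4q).
\]
By \eqref{scales}, $T^4\sum_{|m|\ge4q}(1+|m|)^pe^{-b|m|}\to0$. The sites $|m|<4q$ contribute at most $(4q)^p\le T^{\zeta p}$ to the $p$-th moment. So for large $T\in\cT$,
\[
 \langle|X|^p(t)\rangle\le T^{\zeta p}+e^{t/T}\qquad\text{for all }t\ge0\text{ and }\theta\in\bbT.
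\]
Averaging in $t$ gives $\langle|X|^p_T\rangle\le T^{\zeta p}+2$, whence $\beta^-(p)\le\zeta$. For Diophantine $\omega$ every large $T$ lies in $\cT$, and the choice $t=T$ gives $\beta^+(p)\le\zeta$. Finally let $\zeta\to0$.
\end{proof}

\section{Rough determinants}\label{rough}

Nothing in this section uses the structure of the potential. For Hermitian matrices $Y,Y'$ of the same size put
\[
 D(Y,z)=\ln|\det(Y-z)|,\qquad d(Y,Y')=\sum_{j,k}|Y_{jk}-Y'_{jk}|.
\]

\begin{lemma}\label{matrix}
Let $E\in\bbR$ and $y>0$.
\begin{enumerate}
\item $|D(Y,E+iy)-D(Y',E+iy)|\le d(Y,Y')/y$.
\item $D(Y,E+iy)$ is an increasing convex function of $\ln y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=E+iy$ and $Y_s=Y+s(Y'-Y)$ for $0\le s\le1$. Then
\[
 \frac{d}{ds}D(Y_s,z)=\operatorname{Re}\operatorname{tr}\bigl[(Y'-Y)(Y_s-z)^{-1}\bigr],
\]
and each entry of $(Y_s-z)^{-1}$ has modulus at most $1/y$. This proves part 1. If $E_j$ are the eigenvalues of $Y$, then
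\[
 y\,\frac{\partial}{\partial y}D(Y,E+iy)=\sum_j\frac{y^2}{(E_j-E)^2+y^2}.
\]
The right side is positive and nondecreasing in $y$, which proves part 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
Since $G(m,k)=G(k,m)$, we may assume $k\le l$ and $m>l+n$. Let $G^-$ and $G^I$ be the Green functions at $z=E+iy$ of the restrictions of $\ham_\theta$ to $(-\infty,l+n]$ and to $I=[l+1,l+n]$. Apply the resolvent identity twice, first cutting the line at the right end of $I$ and then cutting the half-line at the left end of $I$:
\begin{align*}
 G(m,k)&=-G(m,l+n+1)\,G^-(l+n,k)\\
 &=G(m,l+n+1)\,G^I(l+n,l+1)\,G^-(l,k).
\end{align*}
The two outer factors have modulus at most $1/y$. By Cramer's rule the middle factor has modulus $|\det(\ham_\theta^I-z)|^{-1}$, since the relevant minor is triangular with ones on the diagonal. The matrix $\ham_\theta^I$ equals $\ham_{\theta+l\omega}^{[1,n]}$, and the lemma follows.
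\end{proof}

\section{Proof of the main lemmas}\label{proofs}

We deduce the proposition from Lemma \ref{compare}, and prove that lemma last.

\begin{proof}[Proof of Proposition \ref{main}]
By \eqref{thouless}, the function $E\mapsto\ly(E+iy)$ is Lipschitz with constant $1/y$, and it decreases pointwise to $\ly(E)$ as $y\downarrow0$. By Dini's theorem the convergence is uniform on $K$. Put $\eta=q^{-\gamma/3}$. Then
\[
 \varepsilon_q:=(C_f+1)\eta+\max_{E_0\in K}\bigl(\ly(E_0+i\eta)-\ly(E_0)\bigr)\longrightarrow0
 \qquad(q\to\infty).
\]
Given $\theta$, $n$ and $E$ as in the statement, choose $E_0\in K$ with $|E-E_0|\le1/q\le\eta^3$, and set
\[
 \phi(s)=\ly_n(\theta,E+i\eta^s).
\]
For $s=1$ and $s=2$, Lemma \ref{compare} and the Lipschitz bound give
\[
 |\phi(s)-\ly(E_0+i\eta^s)|\le(C_f+1)\eta^{3-s}\le(C_f+1)\eta,
\]
and therefore $|\phi(s)-\ly(E_0)|\le\varepsilon_q$. The function $\phi$ is convex by Lemma \ref{matrix}. So for all $s\ge2$,
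\[
 \phi(s)\ge\phi(2)-(s-2)\bigl(\phi(1)-\phi(2)\bigr)\ge\ly(E_0)-(2s-3)\varepsilon_q .
\]
Take $s=3A/\gamma$, so that $\eta^s=q^{-A}$. The right side is at least $c$ as soon as $(2s-3)\varepsilon_q\le c$, a condition on $q$ alone. This is the claim for $y=q^{-A}$, and $\ly_n(\theta,E+iy)$ increases with $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $r/q$ be the approximant with denominator $q$, so that $\gcd(r,q)=1$ and $|\omega-r/q|\le q^{-2}$. We compare every box of length $q$ with the one matrix
\[
 Mu(j)=u(j-1)+u(j+1)+f(jr/q)u(j),\qquad j\in\bbZ/q\bbZ .
\]
Constants in this proof depend only on $f$.

Given $x\in\bbT$, choose an integer $l$ with $\dist(x,lr/q)\le1/q$ in $\bbT$. The points $x_j=(l+j)r/q$, $1\le j\le q$, run once through the multiples of $1/q$ in $\bbT$, and $\dist(x+j\omega,x_j)\le2/q$. At most $9|J|$ of the $x_j$ lie within $4/q$ of $J$. For every other $j$, both $x_j$ and $x+j\omega$ are farther than $2/q$ from $J$, so \eqref{holder} applies. Hence
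\begin{equation}\label{variation}
 \sum_{j=1}^q|f(x+j\omega)-f(x_j)|\le Cq(2/q)^\gamma+18|J|\,\|f\|_\infty\le C_1q^{1-\gamma}.
\end{equation}
Let $M_x$ be the matrix of $M$ with the sites listed in the order $l+1,\dots,l+q$. Its diagonal entries are the $f(x_j)$. Off the diagonal it differs from $\ham_x^{[1,q]}$ only by two corner entries equal to $1$. Thus
\[
 d(\ham_x^{[1,q]},M_x)\le C_1q^{1-\gamma}+2,\qquad D(M_x,z)=D(M,z).
\]

Now cut $[1,n]$ into $n/q$ boxes of length $q$. Each cut deletes two entries equal to $1$, so
\[
 d\Bigl(\ham_\theta^{[1,n]},\ \bigoplus_{j=0}^{n/q-1}M_{\theta+jq\omega}\Bigr)
 \le\frac nq\bigl(C_1q^{1-\gamma}+4\bigr)\le C_2\,nq^{-\gamma}.
\]
Part 1 of Lemma \ref{matrix} gives, for $z=E+iy$ and all $\theta$,
\begin{equation}\label{ring}
 \Bigl|\ly_n(\theta,z)-\frac1qD(M,z)\Bigr|\le C_2\,q^{-\gamma}/y .
\end{equation}
Let $n\to\infty$ through multiples of $q$, at a phase where \eqref{limit} holds. This shows that \eqref{ring} remains true with $\ly(z)$ in place of $\ly_n(\theta,z)$. The triangle inequality proves the lemma with $C_f=2C_2$.
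\end{proof}

\begin{remark}
The regularity of $f$ was used only in \eqref{variation}. If $f$ has bounded variation on $\bbT$, the sum there is at most $\sum_j\operatorname{Var}(f;[x_j-2/q,x_j+2/q])\le4\operatorname{Var}f$, so \eqref{variation} holds with $\gamma=1$. Theorems \ref{part} and \ref{total} are therefore also true for every $f$ of bounded variation, even one with a dense set of jumps.
\end{remark}

\end{document}
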